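\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
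\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\title[Birational geometry of spaces of maps to homogeneous varieties]{Birational geometry of spaces of maps from curves to homogeneous varieties via stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider maps from a smooth projective complex curve to a rational homogeneous variety $G/P$, possibly twisted by a principal $G$-bundle, together with their compactification by quasimaps.
We prove that, in large degree, every fiber of the Abel map is irreducible and its normalization is of Fano type.
The curve, the group, the parabolic subgroup and the bundle are arbitrary.
It follows that these fibers are rationally connected and that their small $\Q$-factorializations are Mori dream spaces.
The same holds for hyperquot schemes.
\end{abstract}
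\maketitle

\tableofcontents

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g\geq 0$ and a rational homogeneous variety $G/P$.
The morphisms $C\to G/P$ of a given degree form a quasi-projective scheme.
Pulling back line bundles gives a morphism from this scheme to a product of Picard varieties of $C$, called the Abel map, and the birational geometry of the space of maps is concentrated in its fibers.

For Grassmannians, the space of maps is compactified by a Quot scheme.
Ito \cite{Ito} proved that this Quot scheme is a Mori dream space in the sense of \cite{HK} when $g=0$.
For $g\geq 2$ and large degree, Gangopadhyay and Sebastian \cite{GS} showed that the fibers of the Abel map are normal and locally factorial.
Gangopadhyay and Ito \cite{GI} then proved that these fibers are Mori dream spaces, and they identified all the Mori chambers with moduli spaces of stable pairs.

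For other groups one uses Drinfeld's compactification by quasimaps.
When $g=0$ and $G$ is simply laced, Braverman and Finkelberg \cite{BF} showed that quasimap spaces to $G/B$ have Gorenstein canonical singularities.
Kato \cite{Kato} studied the genus zero spaces in all types by means of Frobenius splitting.
In any genus, de Jong, He and Starr \cite{dJHS} and Zhu \cite{Zhu} constructed components of the space of maps of large degree whose general Abel fibers are rationally connected.
We also mention that moduli spaces of parabolic $G$-bundles are of Fano type for $g\geq 3$ by \cite{ZZ}.

In this article we show that the Mori dream property of \cite{GI} and this rational connectedness have a common cause, which is present for every $G/P$: in large degree, all Abel fibers are of Fano type.
Here a normal projective variety $Z$ is \emph{of Fano type} if there is an effective $\Q$-divisor $\Delta$ such that $(Z,\Delta)$ is klt and $-(K_Z+\Delta)$ is ample.

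Our setting is as follows.
\begin{itemize}
\item $G$ is a connected reductive group whose derived group $G'$ is simple and simply connected, and $T\subset B\subset G$ are a maximal torus and a Borel subgroup.
\item $\alpha_i$ and $\alpha_i^\vee$ $(i\in I)$ are the simple roots and coroots, and $\omega_i$ are characters of $T$ with $\pair{\omega_i}{\alpha_j^\vee}=\delta_{ij}$.
\item $P\supset B$ is a proper parabolic subgroup, and $I_P\subset I$ is the set of $i$ such that $\omega_i$ extends to $P$.
\item $\mc E$ is a principal $G$-bundle on $C$. For a character $\lambda$ of $T$, $\mc L_\lambda$ is the associated line bundle on $\mc E/B$, with signs chosen so that $\mc L_{\omega_i}$ is nef on the fibers. The vector bundle $\mc V_i$ on $C$ is dual to the direct image of $\mc L_{\omega_i}$.
\item $L=(L_i)_{i\in I_P}$ is a tuple of line bundles on $C$, of degrees $d_i$.
\end{itemize}
We have $\mc E/P\subset\prod_{i\in I_P}\P(\mc V_i)$. The space of \emph{quasimaps}
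\[
\QM(\mc E/P)_L\subset\prod_{i\in I_P}\P\big(H^0(C,\mc V_i\otimes L_i)\big)
\]
is the reduced closed subscheme of tuples which lie in $\mc E/P$ at the generic point of $C$.
The sections $f$ of $\mc E/P\to C$ with $f^*\mc L_{\omega_i}\simeq L_i$ form an open subset.
If $\mc E$ is trivial, these sections are just maps $C\to G/P$.

We record the degree as the rational cocharacter $d$ of $T$ such that $\pair{\omega_i}{d}=d_i$ for $i\in I_P$, $\pair{\alpha_j}{d}=0$ for $j\notin I_P$, and $\pair{\chi}{d}=\deg f^*\mc L_\chi$ for the characters $\chi$ of $G$.
The last numbers depend only on $\mc E$.
We say that $d$ is \emph{$N$-positive} if $\pair{\alpha_i}{d}\geq N$ for all $i\in I_P$.
If $G/P$ has Picard number one, this is simply a lower bound on the degree.

\begin{theorem}\label{thm_main}
There exists $N=N(C,G,\mc E)$ such that the following hold for every $P$ and every $L$ of $N$-positive degree $d$.
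\begin{enumerate}
\item $\QM(\mc E/P)_L$ is irreducible, and the sections are dense in it.
\item Its normalization $Z$ is of Fano type.
\item If $P=B$ and $G'$ is simply laced, then $Z$ is a klt Fano variety with
\[
-K_Z\sim_\Q\sum_{i\in I}\big(\pair{\alpha_i}{d}+2-2g\big)H_i,
\]
where $H_i$ is the hyperplane class of the $i$-th factor.
\end{enumerate}
\end{theorem}

By \cite[Corollaries 1.3.2, 1.4.3]{BCHM} and \cite{Zhang}, we obtain the following.

\begin{corollary}\label{cor_MDS}
In Theorem \ref{thm_main}, $Z$ has a small $\Q$-factorialization, which is a Mori dream space.
In particular, the Cox ring of $Z$ is finitely generated.
Moreover, $Z$ is rationally connected and has rational singularities.
\end{corollary}

For $G=\mathrm{GL}_r$ there is a second compactification.
Let $E$ be a vector bundle of rank $r$ on $C$.
Let $\mc H_L$ be the hyperquot scheme of flags of subsheaves
\[
0=E_0\subset E_1\subset\dots\subset E_{l}=E
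\]
in which each $E_j/E_{j-1}$ has a given positive rank and a given determinant.
Let $\mu_j$ be the slope of $E_j/E_{j-1}$.

\begin{theorem}\label{thm_hyperquot}
There exists $N=N(C,E)$ such that, if $\mu_{j+1}-\mu_j\geq N$ for all $j$, then $\mc H_L$ is irreducible and its normalization is of Fano type.
For complete flags, $\mc H_L$ itself is a normal local complete intersection with klt singularities, and $-K_{\mc H_L}$ is nef and big.
\end{theorem}

For $l=2$, this theorem and \cite{GS} give back the Mori dream property of \cite{GI} for quotients of positive rank.
Unlike \cite{GI}, we do not describe the Mori chambers, and we do not try to optimize $N$.
Some hypothesis on the degree is necessary: we show in Appendix \ref{appendix} that every projective scheme is a Quot scheme on any given curve of genus at least two.

The proof does not use wall-crossing.
If we let $\mc E$ vary in a versal family, stable maps resolve the space of quasimaps.
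A Riemann--Roch computation on this resolution, in the spirit of \cite{BF} and \cite{dJS}, gives a log Fano structure on the family.
The difficulty is to restrict this structure to the fiber over a given $(\mc E,L)$, which can have obstructed points however large the degree is.
We prove that the Jacobian ideal of the family has arbitrarily large log canonical threshold along this fiber.
For this we move a section along the lines in $G/B$, one simple root at a time.
A bubble of class $\beta$ obstructs such a move by an amount at most quadratic in $\beta$, and this loss is absorbed by its log discrepancy, which also grows quadratically.
The passage from the Jacobian ideal to the singularities of the fiber is a version of the stationary phase principle; compare \cite{CM} for hypersurfaces.

The plan of the paper is the following.
In \S\ref{sec_prelim} we construct the family and its resolution, and in \S\ref{sec_canonical} we compute the canonical divisor.
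The main estimate is proved in \S\ref{sec_estimate}.
Theorems \ref{thm_main} and \ref{thm_hyperquot} are deduced in \S\ref{sec_proof}.
Appendix \ref{appendix} concerns small degrees.

The ground field is $\C$, and $\P(V)$ is the space of lines in $V$.
We write $\mf g\supset\mf b\supset\mf n$ for the Lie algebras of $G'$, of $B\cap G'$ and of its unipotent radical.

\section{Preliminaries}\label{sec_prelim}

\subsection{Log discrepancies}\label{subsec_discrepancy}

A \emph{valuation on} a variety will mean a positive rational multiple of the order of vanishing along a prime divisor over it.
We write $A_{Y,\Gamma}(v)$ for the log discrepancy, where $\Gamma$ may have negative coefficients.
We use the following standard facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{fact_pullback}
Let $Y'\to Y$ be dominant, and let $v$ be the restriction of a valuation $w$ on $Y'$.
If the morphism is generically finite and $\Gamma'$ is the crepant pullback of $\Gamma$, then $A_{Y',\Gamma'}(w)=A_{Y,\Gamma}(v)$.
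If it is smooth and $\Gamma'$ is the pullback of $\Gamma$, then $A_{Y',\Gamma'}(w)\geq A_{Y,\Gamma}(v)$, and every $v$ centered in the image has an extension for which equality holds.
In particular, log discrepancies on a Deligne--Mumford stack can be computed on \'etale charts.
\item\label{fact_arcs}
Let $U$ be smooth.
An irreducible cylinder $\mc Z$ in the arc space of $U$ which does not dominate $U$ defines a valuation $\mathrm{ord}_{\mc Z}$, and $\codim\mc Z\geq A_U(\mathrm{ord}_{\mc Z})$.
Every integer-valued valuation comes from a cylinder for which equality holds \cite{ELM}, \cite{dFEI}.
\item\label{fact_dlt}
The log canonical centers of a dlt pair $(Y,\Gamma)$ are the components of the intersections of prime divisors with coefficient one.
They are normal, and an intersection of centers is a union of centers.
A minimal center $Z$ carries a klt pair $(Z,\Gamma_Z)$ with $\Gamma_Z\geq0$ and $K_Z+\Gamma_Z\sim_\Q(K_Y+\Gamma)|_Z$, where $\Gamma_Z$ is the different \cite[Chapter 4]{Kollar}.
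\item\label{fact_image}
If $Z\to Z'$ is a surjective morphism of normal projective varieties and $Z$ is of Fano type, then so is $Z'$ \cite[Corollary 5.2]{FG}.
\end{enumerate}

\subsection{Quasimaps in families}\label{subsec_families}

A point of $\QM(\mc E/P)_L$ is the same as a section $f$ of $\mc E/P$, called its \emph{saturation}, together with effective divisors in the linear systems $|L_i\otimes f^*\mc L_{\omega_i}^{-1}|$, called its \emph{defect}.
By a theorem of Steinberg, torsors under connected linear groups are trivial over the function field of a curve over an algebraically closed field of characteristic zero.
Hence sections of $\mc E/B$ exist, and every section of $\mc E/P$ lifts to one.

Until the end of \S\ref{subsec_Borel} we take $P=B$.
Then $d$ is an integral cocharacter, and $\deg f^*\mc L_\lambda=\pair{\lambda}{d}$ for every section $f$ of degree $d$.
If $d$ is $N$-positive and $N\to\infty$, then all $d_i\to\infty$.

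Let $\Bun$ be the smooth stack of $G$-bundles on $C$ whose induced $G/G'$-bundle is identified with that of $\mc E$.

\begin{definition}
An \emph{admissible base} is a smooth irreducible affine variety $S$ with a smooth morphism $S\to\Bun$ whose nonempty geometric fibers are irreducible.
We write $\mc E_S$ for the corresponding bundle on $C\times S$.
\end{definition}

There is an admissible base with a point $0$ such that $\mc E_0=\mc E$.
Indeed, one can take a neighborhood of $\mc E$ in the space of bundles trivialized to high order at a point of $C$.
If $S$ is admissible, so is $S\times\A^h$.

For an admissible base $S$, set
\[
X\coloneqq S\times\prod_{i\in I}\Pic^{d_i}(C),
\]
and let $\mc P_i$ be Poincar\'e bundles.
The dimension of $X$ is independent of $d$.
Quasimaps form a reduced scheme $\mc Q$ which is projective over $X$.
Its tautological classes are denoted by $H_i$, and every positive combination of them is ample over $X$.

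\subsection{Stable maps}\label{subsec_stable}

Let $\mf M$ be the stack of prestable curves $\tilde C$ of genus $g$ with a morphism $p:\tilde C\to C$ of degree one.
Such a curve is $C$ with some trees of rational curves attached.
The stack $\mf M$ is smooth, and the singular curves form a normal crossing divisor.
Let $\mc K$ be the stack of pairs consisting of $s\in S$ and a stable map $f:\tilde C\to\mc E_s/B$ of degree $d$ with $\tilde C\in\mf M$.
It is a Deligne--Mumford stack, proper over $S$.
This is the resolution of Drinfeld's compactification studied by Campbell \cite{Campbell}, and we recall the properties which we need.

\begin{lemma}\label{lem_smooth}
The morphism $\mc K\to\mf M$ is smooth.
The open subscheme $\mc K^\circ$ where $\tilde C=C$ is irreducible and dense.
\end{lemma}

\begin{proof}
The map $f$ is a $B$-reduction of $p^*\mc E_s$.
Pullback by $p$ does not change the cohomology of the adjoint bundle, so deformations of $p^*\mc E_s$ come uniquely from $C$.
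Hence $\mc K$ is smooth over the stack of $B$-bundles on the curves $\tilde C$ with the given $G/G'$-bundle.
This stack is smooth over $\mf M$.
Its fiber over $C$ is irreducible in each degree, because it is an iterated affine bundle stack over a product of Picard stacks.
Since $S$ is admissible, $\mc K^\circ$ is irreducible.
\end{proof}

A node of $\tilde C$ cuts off a tree of rational curves.
The class of this tree is a nonzero sum $\beta=\sum_i n_i\alpha_i^\vee$ with $n_i\geq0$, and we set $|\beta|\coloneqq\sum_i n_i$.
Let $\Delta_\beta\subset\mc K$ be the corresponding boundary divisor.
Let $q:\tilde{\mc C}\to\mc K$ be the universal curve, and let $R_\beta\subset\tilde{\mc C}$ be the Cartier divisor swept out by the trees of class $\beta$.

The line bundle $f^*\mc L_\lambda(\sum_\beta\pair{\lambda}{\beta}R_\beta)$ has degree zero on every component contracted by $p$.
Hence
\begin{equation}\label{eq_N}
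f^*\mc L_\lambda=p^*\mc N_\lambda\Big(-\sum_\beta\pair{\lambda}{\beta}R_\beta\Big)
\end{equation}
for a line bundle $\mc N_\lambda$ on $C\times\mc K$.
The induced maps $\mc V_i^\vee\to\mc N_{\omega_i}$ define a morphism $\mc K\to\mc Q$, and $\mc N_{\omega_i}=\mc P_i\otimes\mc O(H_i)$.

\begin{lemma}\label{lem_contraction}
The morphism $\mc K\to\mc Q$ is surjective, has connected geometric fibers, and is an open immersion on $\mc K^\circ$.
It contracts every component of $\Delta_\beta$ if $|\beta|\geq2$, and no component of $\Delta_\beta$ if $|\beta|=1$.
\end{lemma}

\begin{proof}
The morphism keeps the section on $C$ and replaces each attached tree by a defect of the same class $\beta$.
So a fiber is a product of fibers of the evaluation maps $\overline M_{0,1}(G/B,\beta)\to G/B$.
These have dimension $2|\beta|-2$.
They are connected because $\overline M_{0,1}(G/B,\beta)$ is connected \cite{KP} and $G/B$ is homogeneous and simply connected.
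\end{proof}

Let $Y$ be the normalization of $\mc Q$, and let $\sigma:\mc K\to Y$ be the induced morphism.
By Lemma \ref{lem_contraction}, $Y\to\mc Q$ is bijective on geometric points.
Let $\partial_i\subset Y$ be the image of $\Delta_{\alpha_i^\vee}$.
A general point of $\Delta_{\alpha_i^\vee}$ has no automorphisms, since its tree is an embedded line.

\section{Canonical divisors}\label{sec_canonical}

In this section, $\sim$ denotes $\Q$-linear equivalence modulo pullbacks from $X$.
For cocharacters $\beta,\gamma$, set
\[
(\beta,\gamma)\coloneqq\sum_{\alpha>0}\pair{\alpha}{\beta}\pair{\alpha}{\gamma},\qquad
a_i\coloneqq(\alpha_i^\vee,\alpha_i^\vee),\qquad a\coloneqq\max_i a_i.
\]
This form is invariant under the Weyl group.
Hence $a/a_i\leq3$ and $2(\gamma,\alpha_i^\vee)=a_i\pair{\alpha_i}{\gamma}$.

\begin{proposition}\label{prop_canonical}
For a rational number $\tau>0$, let
\[
\Gamma_\tau\coloneqq\sum_\beta\Big(2-|\beta|-\frac{(\beta,\beta)}{\tau}\Big)\Delta_\beta .
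\]
Then
\[
-(K_{\mc K}+\Gamma_\tau)\sim\sum_{i\in I}\Big(\frac{a_i}{\tau}\pair{\alpha_i}{d}+2-2g\Big)H_i .
\]
\end{proposition}

\begin{proof}
At a general point of $\Delta_\beta$, the tree is a single $\P^1$, and $\mc O(-jR_\beta)$ has Euler characteristic $j+1$ on it.
So for any integers $n_\beta$, the identification over $\mc K^\circ$ extends to an isomorphism
\begin{equation}\label{eq_twist}
\det Rq_*\Big(p^*\mc N_\lambda\big(-\textstyle\sum_\beta n_\beta R_\beta\big)\Big)\simeq
\big(\det Rq_*p^*\mc N_\lambda\big)\Big(-\textstyle\sum_\beta\frac{n_\beta(n_\beta+1)}{2}\Delta_\beta\Big).
\end{equation}
Set $H_\lambda\coloneqq\sum_i\pair{\lambda}{\alpha_i^\vee}H_i$ and $D(\lambda)\coloneqq\det Rq_*f^*\mc L_\lambda$.
By \eqref{eq_N} and \eqref{eq_twist},
\[
D(\lambda)\sim\big(\pair{\lambda}{d}+1-g\big)H_\lambda-\sum_\beta\frac{\pair{\lambda}{\beta}(\pair{\lambda}{\beta}+1)}{2}\Delta_\beta .
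\]

The adjoint bundle on $\tilde{\mc C}$ is pulled back from $C\times S$.
It is filtered by trivial bundles and the $f^*\mc L_\alpha$ for all roots $\alpha$.
Hence $\sum_{\alpha>0}(D(\alpha)+D(-\alpha))\sim0$, that is,
\begin{equation}\label{eq_relation}
\sum_\beta(\beta,\beta)\Delta_\beta\sim2\sum_{\alpha>0}\pair{\alpha}{d}H_\alpha=\sum_i a_i\pair{\alpha_i}{d}H_i .
\end{equation}
We have $\sum_{\alpha>0}\pair{\alpha}{\alpha_i^\vee}=2$.
Together with \eqref{eq_relation}, this gives
\[
\sum_{\alpha>0}D(\alpha)\sim(2-2g)\sum_iH_i-\sum_\beta|\beta|\Delta_\beta .
\]
The left side is the determinant of the tangent complex of $\mc K\to\mf M\times S$, because the relative tangent bundle of $\mc E/B\to C$ is filtered by the $\mc L_\alpha$ with $\alpha>0$.

The canonical class of $\mf M$ is $-2$ times the boundary.
To see this, use the smooth chart $C\times C\to\mf M$ which attaches a bubble when the two points collide.
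Its relative tangent bundle is the sum of the tangent lines of $\tilde C$ at the two points, and each of them is the tangent line of $C$ twisted by minus the diagonal.
Therefore
\[
K_{\mc K}\sim(2g-2)\sum_iH_i+\sum_\beta(|\beta|-2)\Delta_\beta ,
\]
and the proposition follows from \eqref{eq_relation}.
\end{proof}

By Proposition \ref{prop_canonical}, the class of $K_{\mc K}+\Gamma_\tau$ is pulled back from $Y$.
By Lemma \ref{lem_contraction}, we thus have
\begin{equation}\label{eq_crepant}
K_{\mc K}+\Gamma_\tau=\sigma^*(K_Y+\Gamma_{Y,\tau}),\qquad
\Gamma_{Y,\tau}\coloneqq\sum_i\Big(1-\frac{a_i}{\tau}\Big)\partial_i .
\end{equation}
All coefficients of $\Gamma_\tau$ are less than one.
So for $\tau\geq a$, the divisor $\Gamma_{Y,\tau}$ is effective and $(Y,\Gamma_{Y,\tau})$ is klt.

We write $A$ for the log discrepancy with $\tau=a$, and $A_i$ for the log discrepancy with $\tau=a_i$.
For $\Delta\coloneqq\sum_\beta\Delta_\beta$, we have
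\[
A_{\mc K,\Gamma_\tau}(v)=A_{\mc K,\Delta}(v)+\sum_\beta\Big(|\beta|-1+\frac{(\beta,\beta)}{\tau}\Big)v(\Delta_\beta),
\]
and all the terms are nonnegative. Hence
\begin{equation}\label{eq_compare}
0<A_i(v)\leq3A(v),\qquad\sum_\beta(\beta,\beta)\,v(\Delta_\beta)\leq aA(v).
\end{equation}

\begin{remark}
If $C=\P^1$ and $\mc E$ is trivial, we can take $X$ to be a point.
With $\tau\gg0$, Proposition \ref{prop_canonical} then shows that $Y$ is of Fano type in every effective degree.
\end{remark}

\section{Estimate of log discrepancies}\label{sec_estimate}

In this section, $d$ is $N$-positive with $N\geq4g+1$.
In \S\ref{subsec_root} and \S\ref{subsec_all_roots}, $S$ is any admissible base, and $v$ is a valuation on $Y$ which is nontrivial on $\C(X)$.

Let $\K\coloneqq\C(Y)$, and extend $v$ to an algebraic closure $\overline\K$.
We write $O$ for the valuation ring of a sufficiently large finite extension of $\K$, and $k$ for its residue field.
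Lengths of $O$-modules are normalized so that $O/(h)$ has length $v(h)$.
An element of a free $O$-module is \emph{primitive} if it is nonzero modulo the maximal ideal.

The generic point of $\mc K$ extends to a stable map $f:\tilde C_O\to\mc E_S/B$.
We call $x\in C(\C)$ \emph{ordinary} if no tree of the special fiber is attached at $x$.
All but finitely many points are ordinary.

\subsection{Moving a section along one simple root}\label{subsec_root}

Fix $i\in I$, and let $P_i\supset B$ be the minimal parabolic subgroup attached to $\alpha_i$.
The fibers of $\mc E/B\to\mc E/P_i$ map to lines in $\P(\mc V_i)$.
So the section of $\mc E_S/P_i$ induced by $f$ determines a subbundle $F\subset\mc V_i\otimes\mc P_i$ of rank two.
Let $\K_i\subset\K$ be the field of definition of this section over $\C(X)$.
Then $F$ is defined on $C_{\K_i}$.
Set $W\coloneqq H^0(C_{\K_i},F)$.

The lifts of the section to $\mc E_S/B$ with the given line bundles are the nowhere vanishing elements of $W$, up to scalars.
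In particular, $\K$ is the function field of $\P(W)$, and $f$ corresponds to the tautological element $s\in W\otimes\K$.
Let $W_O\subset H^0(C_O,\mc V_i\otimes\mc P_i)$ be the saturated submodule determined by $W$, and scale $s$ to be primitive in $W_O$.
In the same way, each fiber $F_x$ has a saturated lattice.
All these lattices are defined over the valuation ring of $\K_i$.
If $x$ is ordinary, then $s(x)$ is primitive in $F_x$.

Set $n\coloneqq\pair{\alpha_i}{d}+1-2g$.

\begin{lemma}\label{lem_linear_forms}
We have $\dim W=n+1$.
If $\ell_1,\dots,\ell_m$ are linear forms defined over $\overline{\K}_i$ which are part of a basis of $W_O^\vee$, then
\[
\sum_{j=1}^mv(\ell_j(s))\leq A_i(v).
\]
\end{lemma}

\begin{proof}
The bundle $F_\K$ is an extension of $f^*\mc L_{\alpha_i}$ by $\mc O$.
The morphism from $\mc K^\circ$ to the irreducible stack of extensions of a line bundle of degree $\pair{\alpha_i}{d}$ by $\mc O$ is smooth, since $\mf b$ surjects onto the Borel subalgebra of $\mf{pgl}_2$.
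A sum of two line bundles of degrees at least $2g$ is such an extension, and it is globally generated with $H^1=0$.
Hence $F$ is globally generated with $H^1(F)=0$.
It follows that $\dim W=n+1$, and that the sections with a zero form an irreducible closed subset $\Sigma\subset\P(W)$.

Let $O'$ be the valuation ring of a finite extension of $\K_i$ over which the $\ell_j$ are defined.
The lattice $W_{O'}$ is saturated, and the coordinates of the quasimap with index different from $i$ are defined over $\K_i$.
So we have a dominant, generically finite morphism $\P(W_{O'})\to Y$.
Let $\Gamma'$ be the crepant pullback of $\Gamma_{Y,a_i}$.

On the generic fiber, $H_i$ restricts to $\mc O(1)$ and the other $H_j$ are trivial.
By Proposition \ref{prop_canonical} with $\tau=a_i$, the divisor $K+\Gamma'$ has degree $-(n+1)$ there.
Thus the horizontal part of $\Gamma'$ has degree zero.
It is supported on the irreducible set $\Sigma$, so it vanishes.
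The coefficient of the special fiber in $\Gamma'$ is less than one, because $A_i>0$.
The special fiber and the hyperplanes $\ell_j=0$ have simple normal crossings.
Hence $\Gamma'+\sum_j\{\ell_j=0\}$ has nonnegative log discrepancies, and the lemma follows from \ref{fact_pullback}.
\end{proof}

The next lemma says that the values $s(x)$ cannot all be close to directions which are independent of the choice of $s$.

\begin{lemma}\label{lem_one_root}
Let $\mu>0$ be rational.
Assume that, for infinitely many $x\in C(\C)$, there is a primitive linear form $\eta_x$ on $F_x$, defined over $\overline{\K}_i$, with $v(\eta_x(s(x)))\geq\mu$.
Then
\[
n\mu\leq(a+3)A(v).
\]
\end{lemma}

\begin{proof}
The stable map gives a rank two subbundle $\mc U\subset p^*\mc V_i$ on $\tilde C_O$ and an exact sequence
\begin{equation}\label{eq_Euler}
0\to\mc O\to\mc U\otimes f^*\mc L_{\omega_i}\to f^*\mc L_{\alpha_i}\to0 .
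\end{equation}
On the generic fiber, this is the sequence $0\to\mc O\xrightarrow{s}F\to\mc N_{\alpha_i}\to0$.
The morphism $p$ is an isomorphism outside finitely many closed points of the regular surface $C_O$.
So \eqref{eq_Euler} induces a map $W_O\to H^0(C_O,\mc N_{\alpha_i})$ with kernel $Os$.
Let $\Lambda$ be its image, and let $\Lambda'$ be the saturation of $\Lambda$.
Both have rank $n$.

\begin{claim}\label{claim_length}
The length $\delta$ of $\Lambda'/\Lambda$ is at most $aA(v)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_length}]
Set $n_\beta\coloneqq\max\{\pair{\alpha_i}{\beta},0\}$, and let $R$ be the pullback of $\sum_\beta n_\beta R_\beta$ to $\tilde C_O$.
By \eqref{eq_N}, we have inclusions
\[
H^0\big(p^*\mc N_{\alpha_i}(-R)\big)\subset H^0(f^*\mc L_{\alpha_i})\subset H^0(C_O,\mc N_{\alpha_i}).
\]
The module $H^1(\tilde C_O,\mc O)=H^1(C,\mc O_C)\otimes O$ is torsion free.
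So a section of $f^*\mc L_{\alpha_i}$ which lifts in \eqref{eq_Euler} on the generic fiber lifts on $\tilde C_O$, and the lift belongs to $W_O$.
In other words, $\Lambda'\cap H^0(f^*\mc L_{\alpha_i})\subset\Lambda$.
Hence $\delta$ is at most the length of $H^0(R,\mc O_R)$.

The divisor $R$ is contracted by $p$ and $R^1p_*\mc O=0$, so $H^1(R,\mc O_R)=0$.
By \eqref{eq_twist} with $\lambda=0$, the length of $H^0(R,\mc O_R)$ is therefore
\[
\sum_\beta\frac{n_\beta(n_\beta+1)}{2}\,v(\Delta_\beta)\leq\sum_\beta(\beta,\beta)\,v(\Delta_\beta).
\]
Now apply \eqref{eq_compare}.
\end{proof}

Since $\Lambda'$ is saturated, $\Lambda'\otimes k$ is an $n$-dimensional space of sections of a line bundle on $C_k$.
So we can choose ordinary points $x_1,\dots,x_n$ from the given infinite set such that evaluation at these points is an isomorphism $\Lambda'\to O^n$.
Then the cokernel of the composite $W_O\to\Lambda'\to O^n$ has length $\delta$.

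Let $\varpi\in O$ have valuation $\mu$.
Modulo $\varpi$, the primitive form $\eta_{x_j}$ vanishes on $s(x_j)$, so it is a unit times the quotient map $F_{x_j}\to F_{x_j}/Os(x_j)$.
Hence the map
\[
\psi:W_O\to O^n,\qquad u\mapsto\big(\eta_{x_j}(u(x_j))\big)_j
\]
agrees with the above composite modulo $\varpi$, up to units.
So the valuations $\delta_1,\dots,\delta_n\in[0,\infty]$ of its elementary divisors satisfy $\sum_j\min\{\delta_j,\mu\}\leq\delta$.

The map $\psi$ is defined over $\overline{\K}_i$, and $\psi(s)\equiv0$ modulo $\varpi$.
Its Smith normal form gives linear forms $\ell_1,\dots,\ell_n$ as in Lemma \ref{lem_linear_forms} with $v(\ell_j(s))\geq\mu-\min\{\delta_j,\mu\}$.
Thus $n\mu-\delta\leq A_i(v)\leq3A(v)$, and the lemma follows from Claim \ref{claim_length}.
\end{proof}

\subsection{Moving a section along all simple roots}\label{subsec_all_roots}

For $x\in C(\C)$, let $\mf g_x$ be the restriction of the adjoint bundle to $\{x\}\times S$.
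If $x$ is ordinary, $f(x)$ determines submodules $\mf n_x\subset\mf b_x\subset\mf g_x\otimes O$.

\begin{proposition}\label{prop_all_roots}
There is a constant $\kappa>0$, depending only on $G$, with the following property.
Let $e>0$ be rational.
Assume that, for all but finitely many $x\in C(\C)$, there is a section $\phi_x$ of $\mf g_x^\vee$ over $S$ which is primitive over $O$ and satisfies $v(\phi_x(\xi))\geq e$ for all $\xi\in\mf n_x$.
Then
\[
(N+1-2g)\,e\leq\kappa A(v).
\]
\end{proposition}

\begin{proof}
Let $\mf d_0\subset\mf n$ be the $B$-stable line in $\mf g$.
The representation $\mf g$ is irreducible and the $P_i$ generate $G$.
So there are $i_1,\dots,i_l\in I$ and $B$-submodules
\[
\mf d_0\subset\mf d_1\subset\dots\subset\mf d_l=\mf g
\]
such that $\mf d_j$ is the span of $P_{i_j}\mf d_{j-1}$.
Let $\mc D_j$ be the homogeneous bundle on $P_{i_j}/B\simeq\P^1$ with fiber $\mf d_{j-1}$.
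Then $\mf d_j^\vee$ injects into $H^0(\mc D_j^\vee)$ and generates $\mc D_j^\vee$.
Choose $b\geq1$ such that each $\mc D_j^\vee$ is a sum of line bundles of degrees between $0$ and $b$.

For an ordinary point $x$, the flag $f(x)$ determines submodules $\mf d_{j,x}\subset\mf g_x\otimes O$.
Let $m_j(x)$ be the minimal valuation of $\phi_x$ on $\mf d_{j,x}$.
For all but finitely many $x$, we have $m_0(x)\geq e$ and $m_l(x)=0$.
Hence there is $j$ such that
\[
m_j(x)<\infty\quad\text{and}\quad m_{j-1}(x)\geq m_j(x)+e/l
\]
for infinitely many $x$.
Set $i\coloneqq i_j$.

The $P_i$-torsor determined by $f(x)$ is defined over the valuation ring of $\K_i$, and we trivialize it over a finite extension.
Since $\mf d_j$ is $P_i$-stable, the restriction of $\phi_x$ to $\mf d_{j,x}$ gives a section of $\mc D_j^\vee$ which is defined over $\overline{\K}_i$.
After dividing by an element of valuation $m_j(x)$, this section is primitive, and its value at $[s(x)]\in\P(F_x)$ has valuation at least $e/l$.
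So one of its components is a primitive binary form on $F_x$, of degree at most $b$, whose value at $s(x)$ has valuation at least $e/l$.
By Gauss's lemma, this form is a product of primitive linear forms over $\overline{\K}_i$.
One of the factors $\eta_x$ satisfies $v(\eta_x(s(x)))\geq e/(lb)$.
By Lemma \ref{lem_one_root}, we can take $\kappa=lb(a+3)$.
\end{proof}

\subsection{The ideal of a fiber}\label{subsec_fiber}

From now on we fix an admissible base $S$ with $\mc E_0=\mc E$.
Set
\[
o\coloneqq(0,L)\in X,\qquad c\coloneqq\dim X,
\]
and let $\mf m$ be the ideal of $o$.
Replacing $S$ by $S\times\A^1$, we may assume $c\geq1$.
In addition to $N\geq4g+1$, we assume
\begin{equation}\label{eq_N_large}
N+1-2g\geq2\kappa c(c+1).
\end{equation}
This is possible because $c$ and $\kappa$ are independent of $d$.

By Lemma \ref{lem_smooth}, $\mc K$ is covered by smooth charts $U$ of the following form.
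There is a smooth morphism $M\to\mf M$ from a variety such that $U$ is \'etale over $\mc K\times_{\mf M}M$.
Moreover, $U$ has \'etale coordinates $(y,u)$, where the $y_j$ are coordinates on $M$, and $\Gamma_a|_U$ is a combination of the divisors $y_j=0$.
We still write $A$ for the log discrepancy of $(U,\Gamma_a|_U)$.
Let $\mc J\subset\mc O_U$ be the ideal of $c\times c$ minors of the differential $T_{U/M}\to T_X|_U$.

\begin{proposition}\label{prop_Jacobian}
For every valuation $w$ on $U$, we have
\[
A(w)\geq(2c+1)\,w(\mf m+\mc J).
\]
\end{proposition}

\begin{proof}
Normalize $w$ so that a uniformizer $t$ of its valuation ring $O_w$ has value one.
We may assume $w(\mf m+\mc J)>0$.
Set $e\coloneqq\lceil w(\mf m+\mc J)/c\rceil$ and $R\coloneqq O_w/(t^e)$.
One of the $c$ elementary divisors of $T_{U/M}\otimes O_w\to T_X\otimes O_w$ has valuation at least $e$.
Since $e\leq w(\mf m)$, the point $\Spec R\to U$ lies over $o$.
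So there is a primitive covector $\psi\in T_o^\vee X\otimes R$ which annihilates the image of $T_{U/M}\otimes R$.

This image contains every tangent vector which arises from a deformation of the $B$-bundle on the fixed curve $\tilde C_R$.
In particular, it contains the kernel of the Kodaira--Spencer map of $S$.
By Serre duality, we can therefore write
\[
\psi=(\phi,(\theta_i)_{i\in I}),\qquad\phi\in H^0(C,\mf g_{\mc E}^\vee\otimes K_C)\otimes R,\quad\theta_i\in H^0(C,K_C)\otimes R.
\]
Let $x$ be an ordinary point with local coordinate $z$, and let $\xi\in\mf b_x\otimes R$.
The polar part $\xi/z$ defines a deformation of the $B$-bundle.
Pairing it with $\psi$ gives
\begin{equation}\label{eq_residue}
\phi(x)(\xi)\pm\sum_i\theta_i(x)\,\omega_i(\xi)=0 .
\end{equation}
Hence $\phi(x)$ annihilates $\mf n_x\otimes R$.
Moreover, $\phi$ is primitive.
Otherwise \eqref{eq_residue} would show that all the $\theta_i$ vanish modulo $t$ as well, contrary to the choice of $\psi$.

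The covector $\phi$ need not be defined over $S$, so we enlarge the base.
Let $\phi_1,\dots,\phi_h$ be a basis of $H^0(C,\mf g_{\mc E}^\vee\otimes K_C)$, so that $h\leq c$.
Write $\phi=\sum_j\lambda_j\phi_j$ with $\lambda_j\in O_w$.
Let $z_1,\dots,z_h$ be the coordinates of $\A^h$, and let $\tilde w$ be the extension of $w$ to $U\times\A^h$ which is monomial in the $z_j-\lambda_j$, each with weight $e$.
Then $A(\tilde w)=A(w)+he$.
Let $v$ be the restriction of $\tilde w$ to $\mc K\times\A^h$, which is the stack of stable maps for the admissible base $S\times\A^h$.
By \ref{fact_pullback}, $A(v)\leq A(w)+ce$.

For each $x$, extend $\phi_j(x)$ to a section $\phi_{j,x}$ of $\mf g_x^\vee$ over $S$, and set $\phi_x\coloneqq\sum_jz_j\phi_{j,x}$.
Then $\phi_x\equiv\phi(x)$ modulo elements of valuation at least $e$.
So for all but finitely many $x$, the section $\phi_x$ satisfies the assumptions of Proposition \ref{prop_all_roots}.
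By \eqref{eq_N_large}, we obtain $2c(c+1)e\leq A(w)+ce$.
Hence $A(w)\geq(2c+1)ce\geq(2c+1)\,w(\mf m+\mc J)$.
\end{proof}

\begin{proposition}\label{prop_fiber}
For every valuation $w$ on $U$, we have
\[
A(w)\geq c\,w(\mf m)+w(\mf m+\mc J).
\]
\end{proposition}

\begin{proof}
We may assume that $w$ is integer-valued.
Set $m\coloneqq w(\mf m)$ and $e\coloneqq w(\mc J)$.
If $m\leq2e$, then $w(\mf m+\mc J)\geq m/2$, and the assertion follows from Proposition \ref{prop_Jacobian}.

Assume $m>2e$.
Let $\Phi=(\Phi_1,\dots,\Phi_c)$ be the pullback of local coordinates at $o$.
After renumbering, the Jacobian determinant of $\Phi$ with respect to $u'=(u_1,\dots,u_c)$ has valuation $e$.
Take an irreducible cylinder $\mc Z$ with $\mathrm{ord}_{\mc Z}=w$ and $\codim\mc Z=A_U(w)$.
Shrinking it, we may assume that $\Phi$ has order $m$ and this determinant has order $e$ along every arc in $\mc Z$.

The group $(t^{e+1}\C[[t]])^c$ acts on arcs by translating $u'$ and fixing the other coordinates.
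Let $\mc Z'$ be the union of the orbits which meet $\mc Z$.
This is an irreducible cylinder.
If $\gamma_1,\gamma_2\in\mc Z$ lie in the same orbit, then
\[
\Phi(\gamma_1)-\Phi(\gamma_2)=D\cdot\big(u'(\gamma_1)-u'(\gamma_2)\big),
\]
where the matrix $D$ is congruent to $(\partial\Phi/\partial u')(\gamma_1)$ modulo $t^{e+1}$.
So $\det D$ has order $e$, and $u'(\gamma_1)\equiv u'(\gamma_2)$ modulo $t^{m-e}$.
It follows that
\[
\codim\mc Z\geq\codim\mc Z'+c(m-2e-1).
\]

The valuation $w'\coloneqq\mathrm{ord}_{\mc Z'}$ agrees with $w$ on the $y_j$, and $w'(\mf m+\mc J)\geq e$.
By \ref{fact_arcs} and Proposition \ref{prop_Jacobian},
\[
A(w)\geq A(w')+c(m-2e-1)\geq(2c+1)e+c(m-2e-1)=cm+e-c.
\]
Applying this to large multiples of $w$ removes the term $-c$.
\end{proof}

Let $Y^{\mathrm{sm}}\subset\mc K^\circ\subset Y$ be the open subset where $\mc K^\circ\to X$ is smooth.

\begin{corollary}\label{cor_strict}
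If the center of a valuation $v$ on $Y$ does not meet $Y^{\mathrm{sm}}$, then $A(v)>c\,v(\mf m)$.
\end{corollary}

\begin{proof}
We may assume $v(\mf m)>0$.
Extend $v$ to a valuation $w$ on a chart $U$ with $A(w)=A(v)$.
If $w(\mc J)>0$, we conclude by Proposition \ref{prop_fiber}.
Otherwise $U\to M\times X$ is smooth at the generic point of the center of $w$.
Then $A_{U,\Delta}(w)\geq c\,w(\mf m)$.
By assumption, the center lies in $\Delta$.
Since the coefficients of $\Gamma_a$ are less than one, we get $A(w)>A_{U,\Delta}(w)$.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

\subsection{The case $P=B$}\label{subsec_Borel}

\begin{lemma}\label{lem_connected}
If all $d_i$ are sufficiently large in terms of $S$, then $Y\to X$ is surjective with connected fibers.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\C(X)$.
The varieties $Y$ and $X$ are normal and irreducible, and $Y\to\mc Q$ is bijective on geometric points.
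By Zariski's connectedness theorem, it suffices to show that $\mc Q_\Omega$ is nonempty and connected.

Choose a section $f_1$ of $\mc E_S/B$ over $\overline{\C(S)}$, and let $f_1,\dots,f_m$ be its Galois conjugates.
Trivialize the bundle at the generic point of $C_{\overline{\C(S)}}$.
Then the $f_j$ are points of $G/B$ over the function field of this curve, and they lie in a common big cell, which is an affine space.
Their affine combinations form a family of rational sections parametrized by $\A^{m-1}$.
The Pl\"ucker coordinates of this family are polynomial in the parameters and are nonzero for each value of the parameters.
So there are divisors $D_i$ on $C_{\overline{\C(S)}}$ such that they define a morphism
\[
\A^{m-1}\to\prod_i\big(H^0(\mc V_i(D_i))\setminus\{0\}\big).
\]

Assume $d_i\geq\deg D_i+g$.
Multiplying by nonzero sections of the $\mc P_i(-D_i)$, we obtain a connected family in $\mc Q_\Omega$ which contains a quasimap with saturation $f_j$ for every $j$.
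The quasimaps with a given saturation form a product of linear systems.
Hence the quasimaps whose saturation is one of the $f_j$ all lie in one connected component of $\mc Q_\Omega$.
This component is Galois invariant.
Since $\mc Q$ is irreducible, it is the only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, the case $P=B$]
Take $N\geq6g+1$ so large that \eqref{eq_N_large} and Lemma \ref{lem_connected} apply.
Set $\Gamma_Y\coloneqq\Gamma_{Y,a}$.
By generic smoothness, $Y^{\mathrm{sm}}$ is nonempty.
Shrink $X$ around $o$ so that a system of \'etale coordinates generates $\mf m$.
Let $D_1,\dots,D_c\subset Y$ be the divisors of $c$ general linear combinations of these coordinates.
Their intersection is the fiber $Y_o$.

\begin{claim}\label{claim_dlt}
The pair $(Y,\Gamma_Y+D_1+\dots+D_c)$ is dlt, and all its log canonical centers meet $Y^{\mathrm{sm}}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_dlt}]
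On $Y^{\mathrm{sm}}$ we have $\Gamma_Y=0$, and $\sum_jD_j$ has simple normal crossings.
Before choosing the $D_j$, take a log resolution $\tilde Y$ of $\Gamma_Y$, of $Y\setminus Y^{\mathrm{sm}}$ and of $\mf m$, and write $\mf m\mc O_{\tilde Y}=\mc O(-F)$.
The pullback of $\sum_jD_j$ is $cF+\sum_j\tilde D_j$, where the $\tilde D_j$ are general members of a base point free linear system.
So the crepant pullback of the pair has simple normal crossing support.
By Corollary \ref{cor_strict}, every component of the preimage of $Y\setminus Y^{\mathrm{sm}}$ has coefficient less than one in it.
Hence every valuation centered outside $Y^{\mathrm{sm}}$ has positive log discrepancy.
\end{proof}

By Claim \ref{claim_dlt}, every log canonical center has codimension at most $c$.
By \ref{fact_dlt}, the components of $Y_o$ are centers of codimension $c$.
So they are minimal, normal and pairwise disjoint.
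By Lemma \ref{lem_connected}, there is exactly one component $Z$.
It meets $Y^{\mathrm{sm}}$, so the finite surjection $Z\to\QM(\mc E/B)_L$ is birational.
This proves (1), and shows that $Z$ is the normalization.

By \ref{fact_dlt} and Proposition \ref{prop_canonical}, there is a klt pair $(Z,\Gamma_Z)$ with
\[
-(K_Z+\Gamma_Z)\sim_\Q\sum_i\Big(\frac{a_i}{a}\pair{\alpha_i}{d}+2-2g\Big)H_i .
\]
This class is ample, because $a_i/a\geq1/3$ and $N>6g$.
This proves (2).

If $G'$ is simply laced, then $\Gamma_Y=0$.
The variety $Y$ is klt, hence Cohen--Macaulay.
So the generically reduced complete intersection $Y_o$ is reduced and equals $Z$.
Since $Z$ is normal, the equations of the $D_j$ are part of a regular system of parameters of $Y$ at each codimension one point of $Z$.
Hence the different $\Gamma_Z$ vanishes, and (3) follows.
\end{proof}

\subsection{The case of an arbitrary parabolic subgroup}

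The following lemma is the standard argument of Harder's reduction theory \cite{Harder}.

\begin{lemma}\label{lem_Harder}
Every section $f$ of $\mc E/P$ lifts to a section $f'$ of $\mc E/B$ with $\deg f'^*\mc L_{\alpha_j}\leq2g$ for all $j\notin I_P$.
\end{lemma}

\begin{proof}
The degrees of the $f'^*\mc L_{\omega_j}$ are bounded below, because these line bundles are quotients of $\mc V_j^\vee$.
Choose a lift $f'$ for which their sum is minimal.
Let $j\notin I_P$, and consider the rank two bundle $0\to\mc O\to F\to f'^*\mc L_{\alpha_j}\to0$ as in \eqref{eq_Euler}.
If $\deg F>2g$, then $\chi(F(-x))>0$, so $F$ has a line subbundle of positive degree.
This subbundle gives another lift of $f$, for which the $j$-th degree is smaller and the others are unchanged.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, the general case]
Let $N_1\geq4g$ be a constant which works for $B$.
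By adding to $d$ a rational combination of the $\alpha_j^\vee$ with $j\notin I_P$, we obtain an integral cocharacter $d'$ with $\pair{\alpha_j}{d'}\geq N_1$ for all $j\notin I_P$.
The coefficients can be bounded in terms of $N_1$ and $G$.
So $d'$ is $N_1$-positive if $N$ is sufficiently large.
Extend $L$ to a tuple $L'=(L_i)_{i\in I}$ of degree $d'$.
By the case $P=B$ and \ref{fact_image}, it suffices to show that the projection
\[
\QM(\mc E/B)_{L'}\to\QM(\mc E/P)_L
\]
is surjective.

Take a point of the target with saturation $f$, and let $f'$ be as in Lemma \ref{lem_Harder}.
Write $d'-\deg f'=\sum_i\gamma_i\alpha_i^\vee$.
We have $\gamma_i\geq0$ for $i\in I_P$.
Hence, for $j\notin I_P$,
\[
\sum_{j'\notin I_P}\pair{\alpha_j}{\alpha_{j'}^\vee}\gamma_{j'}\geq\pair{\alpha_j}{d'-\deg f'}\geq N_1-2g\geq2g .
\]
The inverse of a Cartan matrix has nonnegative entries, and its diagonal entries are at least $1/2$.
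So $\gamma_j\geq g$, and $|L_j\otimes f'^*\mc L_{\omega_j}^{-1}|$ is nonempty for every $j\notin I_P$.
Members of these linear systems, together with $f'$ and the given defect, define a preimage.
\end{proof}

\subsection{The case of hyperquot schemes}

\begin{proof}[Proof of Theorem \ref{thm_hyperquot}]
We may assume $l\geq2$.
Let $G=\mathrm{GL}_r$, and let $\mc E$ be the frame bundle of $E$.

First we treat complete flags.
Here $\pair{\alpha_j}{d}=\mu_{j+1}-\mu_j$.
Let $\mc H\to X$ be the relative hyperquot scheme.
It is smooth, and the flags of subbundles are dense in it \cite{Laumon}.
The Pl\"ucker coordinates give a projective birational morphism $\mc H\to Y$, which is an isomorphism over $\mc K^\circ$.

Consider the quasimaps with defects of classes $\beta_1,\dots,\beta_m$ at distinct points.
By the proof of Lemma \ref{lem_contraction}, they form a subset of codimension $\sum_j(2|\beta_j|-1)$ in $Y$.
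The fibers of $\mc H\to Y$ over this subset have dimension at most $\sum_j(|\beta_j|-1)$ by \cite{Kuznetsov}; this bound is local on the curve.
So $\mc H\to Y$ contracts no divisor, and it is crepant.
By Claim \ref{claim_dlt} and $\Gamma_Y=0$, the pullback of $\sum_jD_j$ makes $\mc H$ a dlt pair whose log canonical centers meet $Y^{\mathrm{sm}}$.
As in \S\ref{subsec_Borel}, the fiber $\mc H_L$ is an irreducible, normal and klt local complete intersection.
The divisor $-K_{\mc H_L}$ is the pullback of the ample divisor $-K_Z$.
So it is nef and big, and $\mc H_L$ is of Fano type.

Now consider partial flags, and let $N_1\geq4g$ be a constant which works for complete flags.
For each graded piece, of rank $n$ and slope $\mu$, choose line bundles $M_1,\dots,M_n$ whose product is the prescribed determinant and whose degrees increase in steps of $N_1$ or $N_1+1$.
If $N\geq N_1+2r(N_1+1)$, then these line bundles, listed in order over all graded pieces, have an $N_1$-positive degree.
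By \ref{fact_image}, it suffices to show that the corresponding scheme of complete flags surjects onto $\mc H_L$.
So we must show that every coherent sheaf $\mc F$ of rank $n$ and determinant $M_1\otimes\dots\otimes M_n$ has a filtration with rank one quotients of determinants $M_1,\dots,M_n$.

Apply Lemma \ref{lem_Harder} to $\mc F$ modulo torsion, and let $\mc F_0\subset\dots\subset\mc F_n=\mc F$ be the preimage of the resulting flag.
For $0<j<n$, we have
\[
\deg\mc F_j\geq j\mu-gj(n-j),\qquad\deg(M_1\otimes\dots\otimes M_j)\leq j\mu-\frac{N_1}{2}j(n-j).
\]
The difference is at least $g$.
So there is an effective divisor $D'_j$ on $C$ with $(\det\mc F_j)(-D'_j)\simeq M_1\otimes\dots\otimes M_j$.
The kernels of the surjections $\mc F_j\to(\mc F_j/\mc F_{j-1})|_{D'_j}$ form the required filtration.
\end{proof}

\appendix
\section{Quot schemes of small degree}\label{appendix}

In this appendix we show that Theorem \ref{thm_hyperquot} fails completely without a hypothesis on the degree.
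The argument transports to curves the realization of projective schemes as quiver Grassmannians, due to Reineke \cite{Reineke} and, for Kronecker quivers, to Hille \cite{Hille}.

\begin{proposition}\label{prop_universal}
Assume $g\geq2$.
Every projective scheme $Z$ is isomorphic to a Quot scheme of a vector bundle on $C$ on which the determinant morphism is constant.
\end{proposition}

\begin{proof}
Embed $Z\subset\P(V)$ so that it is cut out by quadrics, and let $V'\subset V\otimes V$ be the space of symmetric tensors annihilated by these quadrics.
Then $Z$ is the scheme of pairs of lines $u\subset V'$, $w\subset V$ with $u\subset w\otimes V$, since this condition forces $u=w\otimes w$.

Choose stable bundles $F,F'$ of degree zero and ranks $\rho,\rho+1$, with $\rho\geq2$ so large that $V$ embeds in $\Ext^1(F',F)$.
Since $\Hom(F,F')=\Hom(F',F)=0$, the category of extensions of $F'\otimes U$ by $F\otimes W$, for finite-dimensional vector spaces $U$ and $W$, is equivalent to the category of linear maps $U\to W\otimes\Ext^1(F',F)$.
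It is closed under subobjects and quotients in the abelian category of semistable bundles of degree zero.
Let
\[
0\to F\otimes V\to E\to F'\otimes V'\to0
\]
correspond to $V'\subset V\otimes V$, and let $Q$ be the Quot scheme of subsheaves of $E$ of rank $2\rho+1$ and degree zero.
The pairs $(u,w)$ define a morphism $Z\to Q$, along which the determinant is constant.

A subsheaf of $E$ of rank $2\rho+1$ and degree zero has exactly one Jordan--H\"older factor $F$ and one factor $F'$.
Let $R$ be a local Artin $\C$-algebra.
An $R$-point of $Q$ is an $R$-stable subobject of $E\otimes R$ with $R$-flat quotient.
Under the above exact equivalence, it corresponds to a pair of rank one direct summands $u\subset V'\otimes R$, $w\subset V\otimes R$ with $u\subset w\otimes V$.
So $Z\to Q$ is bijective on $R$-points for all $R$, and hence is an isomorphism.
\end{proof}

\end{document}
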